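\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{cutting}{Cutting lemma}
\newtheorem*{deletion}{Deletion lemma}
\newtheorem*{onecut}{One-cut lemma}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\K}{\mathcal K}

\title{On irreducible maps and Tutte's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bouttier and Guitter
that enumerates $d$-irreducible planar maps with prescribed face degrees, even
or odd. By deleting the root edge and cutting along one shortest path, we show
that these maps obey the ordinary Tutte equation, with $d$ unknown
coefficients. A single degree bound then gives the generating function, the
two equations for its auxiliary series, and the pointing formula. The same cut
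shows that the auxiliary series count irreducible slices.
\end{abstract}

\section{Introduction}

\subsection{General introduction}

One of the oldest ways to count planar maps is to delete the root edge and
solve the resulting equation \cite{T68,BC}. This method seems badly suited to
maps in which short cycles are forbidden: whether the edge may be put back
depends on the distance between its endpoints, which the equation does not
record. Such maps have mostly been counted by other means. Irreducible
triangulations and quadrangulations were treated by substitution
\cite{T62,MS}, and maps of arbitrary girth by the orientations and bijections
of Bernardi and Fusy \cite{BF}.

The general case of $d$-irreducible maps was solved by Bouttier and Guitter
\cite{BG}, along two routes. The first starts from the known formula for
unconstrained maps \cite{PMCF}, and empties the outermost cycles of length
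$1,2,\dots,d$ by $d$ successive substitutions, each of which must be inverted.
The second sets up a recursion on a family of generalized slices, and
decomposes maps with a marked face by cutting their universal cover along
coalescing geodesics. For non-bipartite maps, it is this last construction
that proves their pointing formula. The later treatments known to us also
rest on substitution \cite{Budd} or on slices \cite{HDR,BGM}.

In this paper we show that edge deletion does work, for every $d$. The reason
is that prescribing the distance between two boundary vertices is a
\emph{triangular linear} operation on generating functions. The terms that
enforce irreducibility therefore have the same form as the terms that faces of
degrees $1,\dots,d$ contribute to the usual equation. We need no substitution,
no induction on $d$, no generalized slices and no covering space, and we do
not assume the solution of the unconstrained problem.

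Several ingredients are borrowed. Cutting along an extremal geodesic is the
basic move of slice decomposition \cite{PMCF}, and the reason why gluing along
a geodesic creates no short cycle is taken from \cite[Sect.~5.1]{BG}. The
solution of Tutte's equation in the Zhukovsky variable is classical
\cite{BC,Eynard}. Our proof of the pointing formula adapts the usual
computation for maps with a marked vertex, see \cite[Sect.~2.4]{Lessons}.

\subsection{Definitions}

Maps are connected and planar, and may have loops and multiple edges. They are
rooted at an oriented edge, which has the \emph{outer face} on its right; the
other faces are \emph{inner}. The \emph{contour} is the closed walk around the
outer face that starts with the root edge, and its length is the \emph{outer
degree}. The map with one vertex and no edge has outer degree $0$. A
\emph{cycle} is a simple closed path of positive length. A \emph{geodesic} is
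a shortest path between its endpoints, and it is \emph{strict} if there is no
other.

Fix $d\geq1$. A map is \emph{$d$-irreducible}, or simply \emph{irreducible},
if it has no cycle shorter than $d$ and each cycle of length $d$ bounds an
inner face of degree $d$. Inner faces of degree $d$ have weight $z$, and those
of degree $j>d$ have weight $x_j$. We write $F_n$ for the generating function
of irreducible maps of outer degree $n$, omitting throughout the superscript
$(d)$ of \cite{BG}.

In a map which is not a tree, the edges around any face contain a cycle. Hence
an irreducible map has no inner face of degree less than $d$, and if its outer
degree is at most $d$ it is a tree or a single $d$-gon. Thus
\begin{equation}\label{init}
F_n=\Cat(n/2)+z\,\delta_{n,d}\qquad(0\leq n\leq d),
\end{equation}
where $\Cat(i)=\frac1{i+1}\binom{2i}{i}$ for integer $i$ and $\Cat(i)=0$
otherwise.

A \emph{slice of type $p/p'$} is a map whose contour consists of the root
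edge, then a strict geodesic of length $p$ ending at a vertex called the
\emph{apex}, then a geodesic of length $p'$, the two geodesics having only the
apex in common. The map made of one edge and two vertices is a slice of type
$0/1$, and also of type $1/0$.

\subsection{Overview of the main result}

Expanding always in decreasing powers of $u$, define the polynomials
\begin{align*}
P_k(n;r,s)&=[u^k]\,(u+s+r/u)^n,\\
P^+_k(n;r,s)&=P_k(n;r,s)-r\,P_{k+2}(n;r,s),\\
Q_{k,n}(r,s)&=[u^{-k-1}]\,(u+s+r/u)^{-n-1}
 =\sum_{0\leq 2i\leq k-n}\frac{(k-i)!\,(-r)^i(-s)^{k-n-2i}}{n!\,i!\,(k-n-2i)!}.
\end{align*}
These are the polynomials of \cite[Sect.~3.4]{BG}. Indeed $P_k$ counts walks
from $0$ to $k$ with $n$ steps $+1,0,-1$ of weights $1,s,r$, and for $k\geq0$
the reflection principle shows that $P_k^+$ counts the nonnegative ones. For
$k\geq0$ put
\[
\alpha_k(r,s)=\sum_{n=0}^kQ_{k,n}(r,s)\Cat(n/2),\qquad
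\beta_k(r,s)=\sum_{j>d}x_j\,P_{-k-1}(j-1;r,s).
\]

\begin{theorem}[Bouttier and Guitter]
There is a unique pair of formal power series $R,S$ in $z,x_{d+1},\dots$, with
constant terms $1$ and $0$, such that
\begin{equation}\label{system}
\alpha_{d-1}(R,S)+\beta_{d-1}(R,S)=\delta_{d,1}R,\qquad
z+\alpha_d(R,S)+\beta_d(R,S)=0.
\end{equation}
For all $n\geq0$ we have
\begin{equation}\label{main}
F_n=P_0^+(n;R,S)-\sum_{k\geq1}P_k^+(n;R,S)\,V_k,\qquad
V_k=\begin{cases}-\alpha_k(R,S)&\text{if }k\leq d-2,\\
\beta_k(R,S)&\text{if }k\geq d-1,\end{cases}
\end{equation}
and the pointing formula
\begin{equation}\label{pointing}
\frac{\partial F_n}{\partial z}=P_d(n;R,S).
\end{equation}
If all but finitely many $x_j$ are set to $0$, then $R$, $S$ and $F_n$ are
algebraic. Finally, $R$ and $S$ count the irreducible slices of types $p/p+1$
and $p/p$ respectively, with $p\geq0$ arbitrary.
\end{theorem}

The term $\delta_{d,1}R$ is absent from the system printed in \cite{BG}, which
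applies for $d\geq2$. Setting $z=0$ gives the maps of girth at least $d+1$.

\subsection{Outline of the paper}

Sect.~2 illustrates the idea on triangulations, and is not needed for the
proof. Sect.~3 proves the cutting lemma and derives Tutte's equation from it.
Sect.~4 solves this equation and establishes all the formulas of the theorem.
Sect.~5 proves the statement on slices, and Sect.~6 contains some comments.

\section{A first simple case}

Take $d=3$ and all $x_j=0$. Delete the root edge from a map of outer degree
$m+1$, assuming that it is not a bridge. The two other sides of the adjacent
triangle now lie on the contour, and they form a strict geodesic between the
endpoints $a,b$ of the deleted edge. Let $A_m$ count the maps so obtained.

Now sort \emph{all} irreducible maps of outer degree $m+2$ according to the
distance between the ends $a,b$ of the first two steps of the contour.
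Distance $0$ contributes $F_mF_2=F_m$, and distance $1$ contributes
$F_{m+1}F_3=zF_{m+1}$. At distance $2$, cut along the geodesic farthest from
these two steps. As Sect.~3.1 will justify, this gives a map counted by $A_m$
and an independent piece, whose generating function $B$ does not depend on
$m$. So $F_{m+2}=F_m+zF_{m+1}+A_mB$, and after adding the case of a bridge,
\[
F_{m+1}=\sum_{i+i'=m-1}F_iF_{i'}+\frac zB\,\bigl(F_{m+2}-zF_{m+1}-F_m\bigr).
\]
This is Tutte's equation for unconstrained maps with weights $-z/B$, $-z^2/B$
and $z/B$ for faces of degrees $1$, $2$ and $3$. Solving it as in Sect.~4 gives
$R=1+S^2$, $S=z+S^3$ and $dF_4/dz=4S$. Hence the square has
$\frac{2}{(n+1)(2n+1)}\binom{3n}{n}$ irreducible dissections into $2n+2$
triangles, as found in \cite{T62}.

\section{Approach by edge deletion}

\subsection{Cutting along a geodesic}

An \emph{$(m,k)$-map} is a map of outer degree $m+k$ whose contour is divided
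into a \emph{lower side} (the first $k$ steps) and an \emph{upper side} (the
last $m$ steps). We read both sides as paths from $a$ to $b$, where $a$ and
$b$ are the beginning and the end of the lower side. The sides need not be
simple or disjoint, and $a=b$ is allowed. We draw the map in the plane with
two half-lines in the outer face, the \emph{legs}, which join the corners at
$a$ and $b$ where the sides meet to $-\infty$ and $+\infty$
(Fig.~\ref{fig}).

A simple path $\gamma$ of length $l\geq0$ from $a$ to $b$ in an $(m,k)$-map
$M$ forms, with the legs, a line that divides the plane in two. What lies on
or above this line is an $(m,l)$-map $M^+$, and what lies on or below it is an
$(l,k)$-map $M^-$. Each inner face of $M$ is an inner face of exactly one of
them. Conversely, an $(m,l)$-map with a simple lower side can be glued on top
of any $(l,k)$-map with a simple upper side.

\begin{figure}[ht]
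\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!7] (0,0) .. controls (1,2) and (5,2) .. (6,0)
  .. controls (5,-1.6) and (1,-1.6) .. (0,0);
\draw (0,0) .. controls (1,2) and (5,2) .. (6,0);
\draw (0,0) .. controls (1,-1.6) and (5,-1.6) .. (6,0);
\draw[very thick] (0,0)--(6,0);
\draw[dashed] (-1.8,0)--(0,0) (6,0)--(7.8,0);
\fill (0,0) circle (2pt) node[above left]{$a$};
\fill (6,0) circle (2pt) node[above right]{$b$};
\node at (3,0.85) {$M^+$};
\node at (3,-0.65) {$M^-$};
\node at (4.5,0.25) {$\gamma$};
\node at (3,1.8) {upper side, length $m$};
\node at (3,-1.5) {lower side, length $k$};
\end{tikzpicture}
\caption{An $(m,k)$-map with its legs (dashed), cut along a path $\gamma$.}
\label{fig}
\end{figure}

\begin{cutting}
Gluing is a bijection from the pairs $(M^+,M^-)$, where $M^+$ is an
$(m,l)$-map whose lower side is a strict geodesic and $M^-$ is an $(l,k)$-map
whose upper side is a geodesic, onto the $(m,k)$-maps $M$ in which $a$ and $b$
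are at distance $l$. Moreover:
\begin{itemize}
\item[(i)] two vertices of $M^-$ are joined by the same geodesics in $M$ as in
$M^-$;
\item[(ii)] $M$ is irreducible if and only if $M^+$ and $M^-$ are.
\end{itemize}
\end{cutting}

\begin{proof}
Glue such a pair along $\gamma$. Call \emph{excursion} a simple path that
joins two distinct vertices of $\gamma$ and has no other vertex and no edge on
$\gamma$. It lies in $M^+$ or in $M^-$. If $\epsilon$ is an excursion and
$\sigma$ is the part of $\gamma$ between its endpoints, then replacing
$\sigma$ by $\epsilon$ in $\gamma$ shows that
\begin{equation}\label{exc}
|\epsilon|>|\sigma|\ \text{ if $\epsilon$ is in $M^+$},\qquad
|\epsilon|\geq|\sigma|\ \text{ if $\epsilon$ is in $M^-$}.
\end{equation}
So a geodesic of $M$ contains no excursion in $M^+$, which proves (i). In
particular $\gamma$ is a geodesic of $M$, and every geodesic from $a$ to $b$
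lies weakly below it. This characterizes $\gamma$ in $M$, so gluing is
injective.

Given $M$, choose a geodesic from $a$ to $b$ for which $M^+$ has the fewest
edges. It is strict in $M^+$, since another geodesic of $M^+$ would cut off a
smaller upper part. So gluing is surjective.

A cycle of $M^+$ or $M^-$ has the same interior there as in $M$. To prove (ii)
it thus suffices to show that, when $M^+$ and $M^-$ are irreducible, a cycle
contained in neither is longer than $d$. Such a cycle meets $\gamma$ in at
least two vertices, and contains an excursion on each side. For any excursion,
$\epsilon\cup\sigma$ is a cycle of $M^+$ or $M^-$, so
$|\epsilon|+|\sigma|\geq d$. By \eqref{exc}, the upper excursion has length
greater than $d/2$ and the lower one has length at least $d/2$.
\end{proof}

Let $A_{m,l}$ count the irreducible $(m,l)$-maps whose lower side is a strict
geodesic, and let $B_{l,k}$ count the irreducible $(l,k)$-maps whose upper
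side is a geodesic. The lemma gives
\begin{equation}\label{LU}
F_{m+k}=\sum_{l=0}^kA_{m,l}\,B_{l,k},
\end{equation}
where the term of index $l$ counts the maps with $a$ and $b$ at distance $l$.
The series $B_{k,k}$ has constant term $1$, because the only tree that it
counts is the path of length $k$. We may therefore solve the triangular system
\eqref{LU} successively for $A_{m,0},A_{m,1},\dots$, and we obtain
\begin{equation}\label{span}
A_{m,l}=\sum_{k=0}^lc_{k,l}\,F_{m+k},
\end{equation}
for some power series $c_{k,l}$ that \emph{do not depend on $m$}.

\subsection{Tutte's equation for irreducible maps}

\begin{deletion}
Set $X_j=x_j$ for $j>d$. There exist power series $X_1,\dots,X_d$ without
constant term such that
\begin{equation}\label{tutte}
F_{m+1}=\sum_{i+i'=m-1}F_iF_{i'}+\sum_{j\geq1}X_j\,F_{m+j-1}
\qquad\text{for all }m\geq0.
\end{equation}
\end{deletion}

\begin{proof}
Delete the root edge $e$ of an irreducible map of outer degree $m+1$. If $e$
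is a bridge, we get an arbitrary pair of irreducible maps whose outer degrees
add up to $m-1$. Otherwise $e$ borders exactly one inner face, of some degree
$j\geq d$, and we get an irreducible $(m,j-1)$-map whose lower side is the
rest of the boundary of that face.

Conversely, add an edge $e$ from $a$ to $b$ below an irreducible
$(m,j-1)$-map. The old cycles keep their interiors, and the new ones consist
of $e$ and a simple path from $a$ to $b$. The result is irreducible exactly
when all these paths have length at least $d$, except for the lower side when
$j=d$. For $j=d$ this says that the lower side is a strict geodesic. For $j>d$
it says that $a$ and $b$ are at distance at least $d$. Hence, by \eqref{LU},
\[
F_{m+1}=\sum_{i+i'=m-1}F_iF_{i'}+z\,A_{m,d-1}
+\sum_{j>d}x_j\Bigl(F_{m+j-1}-\sum_{l<d}A_{m,l}\,B_{l,j-1}\Bigr).
\]
By \eqref{span}, the terms involving $A$ add up to a linear combination of
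$F_m,\dots,F_{m+d-1}$ whose coefficients are independent of $m$ and have no
constant term. Call these coefficients $X_1,\dots,X_d$.
\end{proof}

\section{Solution of the equation}

\subsection{The system for $R$ and $S$}

We first check that \eqref{system} has a unique solution. The Catalan series
$W_0(y)=\sum_n\Cat(n/2)\,y^{-n-1}$ satisfies $W_0(u+1/u)=1/u$, hence
$W_0'(u+1/u)=-(u^{-2}+u^{-4}+\cdots)$. To first order in $\rho=r-1$ and $s$
we thus have
\[
\sum_{k\geq0}\alpha_k(r,s)\,u^{-k-1}=W_0(u+s+r/u)
=u^{-1}-(s+\rho/u)(u^{-2}+u^{-4}+\cdots)+\cdots.
\]
Up to terms of degree at least $2$ in $(\rho,s)$, the polynomial
$\alpha_k-\delta_{k,0}\,r$ is therefore $-s$ for odd $k$ and $-\rho$ for even
$k$. As $d-1$ and $d$ have opposite parities, \eqref{system} takes the form
$(\rho,s)=\Phi(\rho,s)$, where each monomial of $\Phi$ contains a face weight
or has degree at least $2$ in $(\rho,s)$. Such a system has a unique solution
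without constant terms, computed order by order.

A monomial involves only finitely many weights, so it suffices to prove the
rest of the theorem when $x_j=0$ for all $j$ larger than some arbitrary $D>d$.
We assume this from now on, and set $\K=\mathbb Q[[z,x_{d+1},\dots,x_D]]$. Then
\eqref{system} is a polynomial system whose Jacobian at $(R,S)$ has constant
term $\pm1$, and so is nonzero. Hence $R$ and $S$ are algebraic, and $F_n$ will
be algebraic by \eqref{main}.

\subsection{The one-cut solution}

Put
\[
W(y)=\sum_{n\geq0}F_n\,y^{-n-1},\qquad U(y)=y-\sum_{j\geq1}X_j\,y^{j-1}.
\]
Equation \eqref{tutte} says that $W(U-W)$ is a polynomial in $y$. We now
\emph{define} $R,S\in\K$ by
\begin{equation}\label{RS}
[u^0]\,U(Y)=0,\qquad[u^{-1}]\,U(Y)=1,\qquad\text{where }Y=u+S+R/u,
\end{equation}
and we show in Sect.~4.3 that they solve \eqref{system}. Explicitly,
\eqref{RS} reads $S=\sum_jX_jP_0(j-1;R,S)$ and
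$R=1+\sum_jX_jP_{-1}(j-1;R,S)$. Since the $X_j$ have no constant term, there
is exactly one solution, and its constant terms are $1$ for $R$ and $0$ for
$S$.

The substitution $y=Y$ is an isomorphism from the ring of formal Laurent
series $\K((1/y))$ onto $\K((1/u))$. It preserves leading terms and obeys the
usual rule for residues,
\begin{equation}\label{res}
[y^{-1}]\,f(y)=[u^{-1}]\,f(Y)\,Y',\qquad Y'=1-R/u^2.
\end{equation}

\begin{onecut}
$W(Y)$ is the sum of the terms of $U(Y)$ with a negative power of $u$.
\end{onecut}

\begin{proof}
Call this sum $w(u)$. By \eqref{RS}, $w=u^{-1}+\cdots$ and $U(Y)$ has no term
in $u^0$. Since $Y$ is invariant under $u\mapsto R/u$, it follows that
$U(Y)=w(u)+w(R/u)$. Thus $w\cdot(U(Y)-w)=w(u)\,w(R/u)$ is an invariant Laurent
polynomial. It is therefore a linear combination of the $u^k+(R/u)^k$, hence a
polynomial in $Y$. So the coefficients of the series
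$\widetilde W=y^{-1}+\cdots$ defined by $\widetilde W(Y)=w$ satisfy
\eqref{tutte}. For given $X_j$, this equation has only one solution with
$F_0=1$, by induction on the total degree in the face weights and then on $m$.
Hence $\widetilde W=W$.
\end{proof}

\subsection{Elimination of the unknown weights}

Let $U_0(y)=y-\sum_{j>d}x_jy^{j-1}$ be the known part of $U$. The polynomial
$U-U_0$ has degree at most $d-1$, and $W(Y)-U(Y)$ has no negative power of $u$
by the one-cut lemma. Adding the two, we find that
\begin{equation}\label{key}
g:=W(Y)-U_0(Y)\quad\text{contains no power of $u$ lower than }u^{1-d}.
\end{equation}
This statement no longer involves $X_1,\dots,X_d$.

Write $W(Y)=\sum_{k\geq0}w_ku^{-k-1}$, so that $w_0=1$. By \eqref{key},
\[
w_k=[u^{-k-1}]\,U_0(Y)=\delta_{k,0}R-\beta_k(R,S)\qquad(k\geq d-1).
\]
On the other hand $w_k=\sum_{n\leq k}Q_{k,n}(R,S)F_n$ by the definition of
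$Q_{k,n}$, so \eqref{init} gives
\[
w_k=\alpha_k(R,S)+z\,\delta_{k,d}\qquad(k\leq d).
\]
The two ranges overlap at $k=d-1$ and $k=d$, and equating the two expressions
there gives \eqref{system}. They also show that $w_k=-V_k$ for all $k\geq1$.
By \eqref{res},
\[
F_n=[u^{-1}]\,Y^n\,(1-R/u^2)\,W(Y)=\sum_{k\geq0}P_k^+(n;R,S)\,w_k,
\]
which is \eqref{main}.

\subsection{The pointing formula}

Denote by a dot the derivative in $z$ at fixed $u$, and by a prime the
derivative in $u$. Since $g=(W-U_0)(Y)$ and the polynomial $U_0$ does not
depend on $z$, the chain rule gives
\[
(\partial_zW)(Y)\;Y'=\dot g\,Y'-g'\,\dot Y
=\dot g\,(1-R/u^2)-g'\,(\dot S+\dot R/u).
\]
By \eqref{init}, the left-hand side is $u^{-d-1}$ plus lower powers of $u$. By
\eqref{key}, the right-hand side has no power lower than $u^{-d-1}$. Both
sides are thus equal to $u^{-d-1}$, and \eqref{res} gives
\[
\frac{\partial F_n}{\partial z}=[y^{-1}]\,y^n\,\partial_zW
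=[u^{-1}]\,Y^nu^{-d-1}=P_d(n;R,S),
\]
which is \eqref{pointing}.

\section{Interpretation in terms of slices}

It remains to show that $R$ and $S$ count slices. We do so by checking that
the generating functions of slices satisfy \eqref{RS}.

Take a map counted by $A_{m+1,l}$, and move its left leg by one step along the
upper side. This gives an arbitrary irreducible $(m,l+1)$-map with the
following property: the lower side, deprived of its first edge, is a strict
geodesic. Apply the cutting lemma. By (i), the property holds in $M$ if and
only if it holds in $M^-$. Hence
\begin{equation}\label{jacobi}
A_{m+1,l}=\sum_{l'}A_{m,l'}\,J_{l',l},
\end{equation}
where $J_{l',l}$ counts the irreducible $(l',l+1)$-maps that have this
property and whose upper side is a geodesic.

In such a map, the two geodesics end at $b$ and one of them is strict, so they
coincide from their first common vertex on. The contour runs along their
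common part and straight back, so this part is a dangling path. Removing it
leaves an arbitrary irreducible slice of type $p/(p+l'-l)$ with $p\leq l$. The
triangle inequality gives $|l'-l|\leq1$. If $l'=l-1$, the root edge and the
shorter geodesic together have the length of the strict one, hence coincide
with it, and the slice is the single edge of type $1/0$. So the matrix $J$ is
tridiagonal, with $J_{l-1,l}=1$, and
\begin{equation}\label{limit}
J_{l,l}\to S_\infty,\qquad J_{l+1,l}\to R_\infty\qquad(l\to\infty),
\end{equation}
where $S_\infty$ and $R_\infty$ count all irreducible slices of types $p/p$
and $p/p+1$. These limits exist coefficientwise: for $p\geq1$ the contour of
such a slice is a cycle, so its length is at most the total degree of the
inner faces.

Now view \eqref{LU} as a factorization $H=AB$ of the matrix
$H=(F_{m+k})_{m,k\geq0}$. The matrix $B$ is upper triangular and invertible.
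The matrix $A$ is lower triangular with unit diagonal, since the upper side
cannot be shorter than a strict geodesic, and equals it if the lengths agree.
By \eqref{jacobi}, $(AJ^nB)_{m,k}=F_{m+k+n}$. Equation \eqref{tutte} therefore
reads
\[
\bigl(A\,U(J)\,B\bigr)_{m,k}=\sum_{i+i'=m+k-1}F_iF_{i'}
=\bigl(TH+HT^{\mathsf t}\bigr)_{m,k},
\]
where $T_{m,m'}=F_{m-1-m'}$ for $m'<m$ and $T_{m,m'}=0$ otherwise. The two
terms on the right collect the indices $i<m$ and $i\geq m$ respectively. All
the matrix products here involve finite sums only, and we get
\[
U(J)=A^{-1}TA+B\,T^{\mathsf t}B^{-1}.
\]
The first term is strictly lower triangular, with entries $F_0=1$ just below
the diagonal. The second is strictly upper triangular. Hence
\begin{equation}\label{string}
U(J)_{l,l}=0,\qquad U(J)_{l+1,l}=1\qquad(l\geq0).
\end{equation}
By \eqref{limit}, $(J^n)_{l,l+k}$ tends to $P_k(n;R_\infty,S_\infty)$ as
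$l\to\infty$. In the limit, \eqref{string} thus says that
$(R_\infty,S_\infty)$ solves \eqref{RS}. Therefore $R_\infty=R$ and
$S_\infty=S$, and the proof of the theorem is complete.\qed

\section{Discussion}

\subsection{The bipartite case}

Let $d=2h$ and $x_j=0$ for odd $j$. By parity, $S=0$ solves the first equation
of \eqref{system}, and the second becomes $z=Z(R)$ with
\[
Z(r)=-\sum_{i=0}^h\binom{h+i}{2i}\Cat(i)\,(-r)^{h-i}
-\sum_{j>h}\binom{2j-1}{j+h}x_{2j}\,r^{j+h}.
\]
We may use $R-1$ in place of $z$ as a formal variable. For $m\geq h$,
\eqref{main} expresses $F_{2m}$ as a polynomial in $R$ that vanishes at $R=0$,
because $P_k^+(2m;0,0)=\delta_{k,2m}$ and $\beta_{2m}(0,0)=0$. Its derivative
is given by \eqref{pointing}, so
\[
F_{2m}=\binom{2m}{m-h}\int_0^Rr^{m-h}\,Z'(r)\,dr.
\]
Integrating term by term gives the closed formula of \cite[Sect.~3.3]{BG},
without the hypergeometric summations used there.

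\subsection{Relation with the other approaches}

Equation \eqref{tutte} is the equation of unconstrained maps with face weights
$X_j$. So the fact that irreducible maps are counted by a substitution in the
unconstrained series, which is the starting point of \cite{BG}, is here a
consequence. With $X_j=x_j$ for all $j$, the one-cut lemma and \eqref{res}
give the unconstrained formula itself, that is, the case $d=0$.

The factorization $H=AB$ and the tridiagonal matrix $J$ are familiar from the
theory of continued fractions \cite{Flajolet}. For unconstrained maps, their
connection with distances and slices is due to Bouttier and Guitter
\cite{PMCF}. The relations \eqref{string} are the recurrences for slices of
bounded length of \cite[Sect.~8.3]{BG}, and our derivation is modelled on that
of the string equations for orthogonal polynomials \cite{BIZ}.

Our proof of the pointing formula is a computation, whereas that of \cite{BG}
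is a bijection. We have not addressed the further results of that paper on
$k$-slices, trees and maps with two girth parameters.

\end{document}
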